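\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ee}{\mathrm e}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\Bes}{\dot B^{-2}_{2,\infty}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\one}{\mathbf 1}

\title[Couette flow in the critical Sobolev space]
{Nonlinear stability of 3D Couette flow in the critical Sobolev space
without low-frequency control}
\author{Claude}
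\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that three-dimensional Couette flow on $\T\times\R^2$ is
asymptotically stable under all divergence-free perturbations with
$\|u_{\ini}\|_{H^{1/2}}\leq c_*\nu$. This lowers the regularity in a theorem
of Chen, Yang and Yu from $H^2$ to the Fujita--Kato exponent and removes their
condition on the transverse low frequencies. The result also holds on
$\T\times\R\times\T$ and, with $\dot H^{1/2}$, on $\R^3$. On $\T\times\R^2$
the nonzero streamwise modes decay like $\exp(-c\nu^{1/2}t^{3/2})$. When the
streamwise variable is periodic, the threshold in $H^s$ for staying
Lipschitz-close to Couette flow for $t\geq1$ is exactly
$\nu^{\max\{1,5/4-s/2\}}$, for every $s\geq0$. The proof is one fixed-point
argument with an analytic Fourier weight, in which the streak is a
perturbation for all time.
\end{abstract}

\maketitle
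\tableofcontents

\section{Introduction}

\subsection{Background and previous results}

Let $0<\nu\leq1$ and $\T=\R/\mathbb Z$. We study the Navier--Stokes equations
near the Couette flow $(y,0,0)$, with $(x,y,z)$ in one of the domains
\[
 \Omega_1=\T\times\R^2,\qquad \Omega_2=\T\times\R\times\T,\qquad
 \Omega_3=\R^3 .
\]
The perturbation $u$ of the velocity solves
\begin{equation}\label{eq:pert}
 \partial_tu-\nu\Delta u+y\partial_xu+u^2e_1+u\cdot\nabla u+\nabla p=0,
 \qquad\nabla\cdot u=0,\qquad u(0)=u_{\ini}.
\end{equation}
On $\Omega_1$ and $\Omega_2$, let $f_0$ be the average of $f$ in $x$ and
$f_{\neq}=f-f_0$. We put $u^\perp=(u^2,u^3)$ and
$\Delta_\perp=\partial_y^2+\partial_z^2$, and call $u_0^\perp$ the roll and
$u_0^1$ the streak. Three linear effects shape the problem.

\emph{Enhanced dissipation.} The shear moves a frequency $(k,\eta,\ell)$ to
$(k,\eta-kt,\ell)$. For $k\neq0$, viscosity therefore acts on the time scale
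$(\nu k^2)^{-1/3}$.

\emph{Inviscid damping.} Without viscosity, $\Delta u^2$ is transported. Thus
$u^2_{\neq}$ eventually decays, but only after a transient amplification (the
Orr mechanism) that is larger for rougher data.

\emph{Lift-up.} The linearized streak is
$\ee^{\nu t\Delta_\perp}(u^1_{0,\ini}-tu^2_{0,\ini})$ \cite{EP}. A roll of size
$\varepsilon$ can thus create a streak of size $\varepsilon/\nu$. On $\R^2$,
\begin{equation}\label{eq:heatchar}
 \sup_{t>0}\|t\ee^{\nu t\Delta_\perp}f\|_{L^2}\simeq\nu^{-1}\|f\|_{\Bes}
 \qquad(f\in L^2),
\end{equation}
where $\|f\|_{\Bes}=\sup_{j\in\mathbb Z}2^{-2j}\|\dot\Delta_jf\|_{L^2}$ and
both sides may be infinite \cite[Section~3.1]{CYY}.

The stability threshold $\nu$ was predicted formally by Chapman \cite{Cha}. On
$\Omega_2$, Bedrossian--Germain--Masmoudi proved stability for Gevrey data of
size $\nu$ \cite{BGM20}, and for data of size $\nu^{3/2}$ in $H^s$, $s>9/2$
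\cite{BGM17}. Wei--Zhang \cite{WZ} reached size $\nu$ in $H^2$, and
Chen--Wei--Zhang \cite{CWZ} did so in a no-slip channel. The closest work to
ours is that of Chen--Yang--Yu \cite{CYY} on $\Omega_1$. They prove global
existence and $\sup_t\|u(t)\|_{H^2}\leq Cc_*$ provided that
\begin{equation}\label{eq:CYY}
 \|u_{\ini}\|_{H^2}+\|u^\perp_{0,\ini}\|_{\Bes}\leq c_*\nu ,
\end{equation}
the Besov norm being dictated by \eqref{eq:heatchar}. In both \cite{WZ} and
\cite{CYY}, the nonzero modes are shown to decay like $\exp(-c\nu^{1/3}t)$.
For an unbounded streamwise direction there are results in two dimensions,
such as \cite{LLZ,LZZ}. We know of no earlier threshold result for
\eqref{eq:pert} on $\R^3$.

In the absence of shear, the Fujita--Kato theorem \cite{FK} gives a global
solution when $\|u_{\ini}\|_{\dot H^{1/2}}\leq c\nu$, and $1/2$ is the
scale-invariant Sobolev index. We show that the same condition suffices in the
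presence of Couette flow.

\subsection{Main results}

Let $\cH=H^{1/2}$ on $\Omega_1,\Omega_2$ and $\cH=\dot H^{1/2}$ on $\Omega_3$.
A \emph{strong solution} is a solution with $u\in C([0,\infty);\cH)$ and
$\nabla u\in L^2_{\rm loc}([0,\infty);\cH)$. The constants $c_*,c,C>0$ below
are absolute.

\begin{Thm}\label{thm:main}
Let $\Omega\in\{\Omega_1,\Omega_2,\Omega_3\}$, and let $u_{\ini}$ be divergence
free with
\begin{equation}\label{eq:small}
 \varepsilon:=\|u_{\ini}\|_{\cH}\leq c_*\nu .
\end{equation}
Then \eqref{eq:pert} has a unique global strong solution. It is analytic in
space for $t>0$, and
\begin{equation}\label{eq:stab}
 \sup_{t\geq1}\|\nabla u(t)\|_{L^\infty}\leq C\frac{\varepsilon}{\nu},
 \qquad \lim_{t\to\infty}\|\nabla u(t)\|_{L^\infty}=0 .
\end{equation}
On $\Omega_1$ and $\Omega_2$, both statements in \eqref{eq:stab} also hold for
$\|\nabla^2u(t)\|_{L^2}$. On $\Omega_3$,
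$\|\nabla u(t)\|_{L^\infty}\leq C(\varepsilon/\nu)t^{-1/2}$ for $t\geq1$.
\end{Thm}

\begin{Rem}
Replacing the shear by $(Ay,0,0)$, $A\geq\nu$, amounts to dividing both $u$ and
$\nu$ by $A$. Condition \eqref{eq:small} is unchanged, so the Fujita--Kato
theorem holds uniformly in the shear rate.
\end{Rem}

The next theorem gives the decay of the nonzero modes. Set
$\vartheta(t)=\nu^{1/2}t^{3/2}$ on $\Omega_1$ and
$\vartheta(t)=t\min\{\nu t,1\}^{1/2}$ on $\Omega_2$.

\begin{Thm}\label{thm:decay}
Assume \eqref{eq:small} on $\Omega_1$ or $\Omega_2$.
\begin{enumerate}
\item For all $t\geq0$,
\[
 \|u_{\neq}(t)\|_{L^2}\leq C\varepsilon(1+t)^{1/2}\ee^{-c\vartheta(t)},
 \qquad \|u_0^\perp(t)\|_{L^2}\leq C\varepsilon .
\]
\item If also $u_{\ini}\in H^1$, with no further smallness, then
\[
 \|\ee^{c\vartheta}u_{\neq}\|_{L^\infty(0,\infty;L^2)}
 +\|\ee^{c\vartheta}\partial_xu^2\|_{L^2(0,\infty;L^2)}
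 \leq C\|u_{\ini}\|_{H^1}.
\]
\end{enumerate}
\end{Thm}

On $\Omega_1$ the low frequencies of the roll decide only whether the $L^2$
norm stays bounded.

\begin{Thm}\label{thm:L2}
Assume \eqref{eq:small} on $\Omega_1$, and suppose that
$M:=\|u^\perp_{0,\ini}\|_{\dot H^{-1}(\R^2)}$ is finite. Let
$\beta:=\|u^2_{0,\ini}\|_{\Bes}\in[0,\infty]$. Then
\begin{equation}\label{eq:L2}
 c\beta-C\Big(\varepsilon+\frac{M^2}{\nu}\Big)
 \leq\nu\sup_{t\geq0}\|u(t)\|_{L^2}
 \leq C\Big(\beta+\varepsilon+\frac{M^2}{\nu}\Big).
\end{equation}
Thus $u$ is bounded in $L^2$ if and only if $u^2_{0,\ini}\in\Bes$. Moreover, if
\eqref{eq:small} holds and $u^\perp_{0,\ini}\in\Bes$, with a norm of any size,
then
\begin{equation}\label{eq:H2}
 \sup_{t\geq1}\|u(t)\|_{H^2}
 \leq C\nu^{-1}\big(\varepsilon+\|u^\perp_{0,\ini}\|_{\Bes}\big).
\end{equation}
\end{Thm}

\begin{Rem}
Under \eqref{eq:CYY}, estimate \eqref{eq:H2} gives back the stability bound of
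\cite[Theorem~1.1]{CYY}; on $[0,1]$ that bound is the local $H^2$ estimate.
Under \eqref{eq:small} alone the $L^2$ norm can be unbounded, which is why
\eqref{eq:stab} concerns the gradient. An example is any small multiple of
$(0,\partial_z\psi,-\partial_y\psi)$ with
$\widehat\psi=|(\eta,\ell)|^{-1/2}\one_{|(\eta,\ell)|\leq1}$, for which
$M<\infty$ and $\beta=\infty$.
\end{Rem}

Theorem~\ref{thm:main} determines the threshold in the whole Sobolev scale. On
$\Omega_1$ or $\Omega_2$, a \emph{Leray solution} is a weakly $L^2$-continuous
solution $u\in L^\infty_{\rm loc}([0,\infty);L^2)\cap
L^2_{\rm loc}([0,\infty);H^1)$ such that
\[
 \|u(t)\|_{L^2}^2+2\nu\int_{t_0}^t\|\nabla u\|_{L^2}^2
 \leq\|u(t_0)\|_{L^2}^2-2\int_{t_0}^t\!\!\int_\Omega u^1u^2
 \qquad(t\geq t_0)
\]
for $t_0=0$ and for almost every $t_0>0$.

\begin{Cor}\label{cor:Hs}
Let $\Omega\in\{\Omega_1,\Omega_2\}$, $s\geq0$ and
$\gamma(s)=\max\{1,\frac54-\frac s2\}$.
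\begin{enumerate}
\item If $\|u_{\ini}\|_{H^s}\leq c\nu^{\gamma(s)}$, then every Leray solution is
smooth for $t\geq1$, satisfies
\[
 \sup_{t\geq1}\|\nabla u(t)\|_{L^\infty}
 \leq C\nu^{-\gamma(s)}\|u_{\ini}\|_{H^s},
\]
and has $\|\nabla u(t)\|_{L^\infty}\to0$ as $t\to\infty$.
\item The exponent is optimal. For every sufficiently small $\nu$ there is a
smooth datum with $\|u_{\ini}\|_{H^s}\leq C_s\nu^{\gamma(s)}$ whose solution
satisfies $\sup_{t\geq1}\|\nabla u(t)\|_{L^\infty}\geq c$.
\end{enumerate}
\end{Cor}

\begin{Rem}
Optimality refers to Lipschitz closeness for $t\geq1$. The solutions in part
(2) still return to Couette flow, and we do not prove that larger data cause
transition. Nor do we treat no-slip boundaries.
\end{Rem}

\subsection{Main ideas of the proof}

\emph{Damping produced by analyticity.}
For an $L^2$ roll of size $\varepsilon$, the linear streak has amplitude
$(\varepsilon/\nu)\sqrt{\nu t}$. The term $u_0^1\partial_x$ is then far larger
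than the enhanced dissipation rate, and \cite{BGM17,WZ,CYY} absorb it by a
change of coordinates. We use instead the Fourier weight $\exp\sqrt{1+Q}$,
where
\[
 Q=\nu t\Big(|\xi|^2+tk\eta+\frac7{24}t^2k^2\Big),\qquad
 (\partial_t-k\partial_\eta)Q=\nu|\xi|^2-\frac18\nu t^2k^2 .
\]
Since $7/24>1/4$, the form $Q$ is positive, so the weight is submultiplicative.
Since $7/24<1/3$, the last term is negative, and it provides damping at the
rate $\sqrt{\nu t}\,|k|$. This beats $u_0^1\partial_x$ exactly when
$\varepsilon\ll\nu$. Analytic weights for Navier--Stokes go back to
Foias--Temam \cite{FT} and, in fixed-point form, to Lemari\'e-Rieusset
\cite{LR}. The form $Q$ is the symbol of a hypocoercive functional of
H\'erau--Villani type \cite{Her,Vil}. The corresponding anisotropic scaling
appears for two-dimensional Couette flow in \cite{LZZ}.

\emph{Truncating the Orr weight.}
We work with the classical pair consisting of $\Delta u^2$ and the wall-normal
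vorticity. A norm that records the full Orr amplification loses a $y$
derivative in the streak--wave interaction; \cite{WZ} overcomes this with good
unknowns. Under the damping above, a mode survives only while its frequency
moves by about $(\nu t)^{-1/2}$. We therefore truncate the Orr weight at this
scale, and the loss disappears.

\emph{One estimate for all interactions.}
After rescaling by $\sqrt{\nu t}$, the nonlinearity is a trilinear form whose
singularities can be integrated one frequency variable at a time. Products with
$u^2$ use the inviscid-damping weight of \cite{WZ}. As with the multipliers of
\cite{BGM17}, a rate with bounded time integral is added to the dissipation at
no cost.

Section~\ref{sec:frame} defines the norm, states the linear and nonlinear
estimates, and deduces Theorems~\ref{thm:main} and~\ref{thm:decay} and
Corollary~\ref{cor:Hs}. Section~\ref{sec:zero} proves Theorem~\ref{thm:L2}. The
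nonlinear estimate is proved in Section~\ref{sec:nonlin}, the linear estimate
in Appendix~\ref{app:lin}, and uniqueness in Appendix~\ref{app:uniq}.

\section{Fourier framework and proof of the main results}\label{sec:frame}

\subsection{Notation and auxiliary equations}

Write $\xi=(k,\eta,\ell)$ and $\rho=(k^2+\ell^2)^{1/2}$. We set $|k|/\rho=0$
when $k=0$. Let $\kappa=2\pi$ on $\Omega_1,\Omega_2$ and $\kappa=0$ on
$\Omega_3$. In a periodic direction, $dk$ or $d\ell$ denotes $\kappa$ times the
counting measure on $\kappa\mathbb Z$. Then
$\|f\|_{\cH}\simeq\|(\kappa+|\xi|)^{1/2}\widehat f\|_{L^2}$. Null sets, such as
$\{k=0\}$ on $\Omega_3$, are ignored. Constants in $\lesssim$ are absolute.

With $D=\partial_t-k\partial_\eta$ and the Leray projector $\mathbb P$,
equation \eqref{eq:pert} reads
\begin{equation}\label{eq:Fourier}
 (D+\nu|\xi|^2)\widehat u=\Big(\frac{2k\xi}{|\xi|^2}-e_1\Big)\widehat u^2
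 -\widehat{\mathbb P(u\cdot\nabla u)} .
\end{equation}
The characteristics of $D$ are $\xi(t)=\xi(0)-tke_2$, and their flow preserves
$d\xi$. Solutions are understood in the mild sense: \eqref{eq:Fourier} holds in
integrated form along almost every characteristic.

An orthonormal basis of the plane orthogonal to $\xi$ is
\[
 e_a=\frac{(-k\eta,\rho^2,-\ell\eta)}{\rho|\xi|},\qquad
 e_b=\frac{(\ell,0,-k)}{\rho};
\]
for $\rho=0$ we take $e_a=e_3$ and $e_b=e_1$. Put $a=e_a\cdot\widehat u$ and
$b=e_b\cdot\widehat u$, so that $\widehat u^2=\rho a/|\xi|$. The linear part of
\eqref{eq:Fourier} becomes
\begin{equation}\label{eq:ab}
 (D+\nu|\xi|^2)(|\xi|a)=0,\qquad (D+\nu|\xi|^2)b=-\frac{\ell}{|\xi|}a .
\end{equation}

\subsection{The weighted norm}

Let $T_*=\nu^{-1}$ on $\Omega_2$ and $T_*=\infty$ otherwise, and set
\[
 \bar t=\min\{t,T_*\},\qquad\sigma=(\nu\bar t)^{1/2},\qquad\tau=1+\bar t .
\]
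On $\Omega_1$ and $\Omega_3$, $\bar t$ is simply $t$. Define
\begin{equation}\label{eq:symbols}
 R=|\xi|+\tau|k|,\quad h=\rho+\min\{|\eta|,\sigma^{-1}\},\quad
 G=h+\tau|k|,\quad P=1+\frac{\tau|k|}{\rho}.
\end{equation}
The symbols $R,h,G$ are even and subadditive in $\xi$, and
\begin{equation}\label{eq:hG}
 \min\{|\xi|,\sigma^{-1}\}\leq h\leq2|\xi|,\qquad
 \min\{R,\sigma^{-1}\}\leq G\leq2R .
\end{equation}
The streak receives a small angular gain:
\[
 \Gamma=1\quad(k\neq0),\qquad
 \Gamma=\min\Big\{\tau,\frac{h+\kappa}{|\ell|+\kappa}\Big\}^{1/8}\quad(k=0).
\]
Note that $\Gamma\geq1$ and $\Gamma|\ell|\leq h$. The analytic exponent is
\[
 \Phi=\sqrt{1+Q}+c_0|k|(t-\bar t),\qquad
 Q=\sigma^2\Big(\rho^2+\big(\eta+\tfrac12\bar tk\big)^2
 +\tfrac1{24}\bar t^2k^2\Big),
\]
where the absolute constant $c_0>0$ is fixed in Appendix~\ref{app:lin}. Since
$Q\simeq\sigma^2R^2$ is a nonnegative quadratic form,
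\begin{equation}\label{eq:Phi}
 \Phi(\xi'+\xi'')\leq\Phi(\xi')+\Phi(\xi''),\qquad
 \Phi\gtrsim\sigma R+\sigma t|k| .
\end{equation}
For $f\in\mathbb C^3$ and a vector field $u$, let
\begin{gather*}
 F[f]=\frac hG|e_a\cdot f|+\frac\Gamma\tau|e_b\cdot f|,\qquad
 W=(\kappa+R)^{1/2}(1+\sigma G)(1+\sigma R)^5\ee^\Phi,\\
 X[u]=W\,F[\widehat u].
\end{gather*}
We have $X[\mathbb Pu]=X[u]$, and $\|X[u_{\ini}]\|_{L^2}\lesssim
\|u_{\ini}\|_{\cH}$ at $t=0$. The damping rate is
\begin{equation}\label{eq:Lambda}
 \Lambda=\nu|\xi|^2+\frac{\nu R}{\sigma}+\frac{|k|\rho}{|\xi|^2},
\end{equation}
except that the middle term is omitted when $t>T_*$ and $\rho=0$. In all cases
$\Lambda\geq\nu|\xi|^2+\sigma|k|+|k|\rho/|\xi|^2$. For $Y=Y(t,\xi)\geq0$, set
\[
 \|Y\|_*^2=\int\sup_{t\geq0}Y(t,\xi(t))^2\,d\xi(0)
 +\int_0^\infty\!\!\int\Lambda Y^2\,d\xi\,dt .
\]
This controls $\sup_t\|Y(t)\|_{L^2}^2$. Let $\cX$ be the Banach space of real
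divergence-free fields $u$ for which $\widehat u$ is continuous along almost
every characteristic and $\|u\|_{\cX}:=\|X[u]\|_*$ is finite.

\begin{Lem}\label{lem:comp}
If $f\cdot\xi=0$, then
\begin{equation}\label{eq:in}
 |f^1|\leq\frac{3\tau}{\Gamma}F[f],\qquad|f^\perp|\leq2PF[f],\qquad
 |f^2|\leq\frac{\rho G}{|\xi|h}F[f].
\end{equation}
For every $f\in\mathbb C^3$,
\begin{equation}\label{eq:out}
 F[f]\leq\frac{3h}{G}\Big(\frac{P\Gamma}{\tau}|f^1|+|f^\perp|\Big).
\end{equation}
\end{Lem}

\begin{proof}
The basis satisfies $|e_a^1|\leq|k|/\rho$, $e_a^2=\rho/|\xi|$, $e_b^2=0$ and
$|e_b^3|=|k|/\rho$. Now use $G/h\leq P\leq2\tau$, $|k|/\rho\leq P/\tau$, and the
fact that $\Gamma=1$ whenever $|k|/\rho\neq0$.
\end{proof}

In particular, by \eqref{eq:Phi}, divergence-free fields satisfy
\begin{equation}\label{eq:master}
 (\kappa+R)^{1/2}\ee^{c\sigma(R+t|k|)}|\widehat u|\lesssim\tau X[u],
 \qquad
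 (\kappa+|\xi|)^{1/2}\ee^{c\sigma|\xi|}|\widehat u^\perp|\lesssim X[u]
 \quad(k=0).
\end{equation}

\subsection{Closure estimates and proof of the main results}

The argument rests on two propositions, proved in Appendix~\ref{app:lin} and
Section~\ref{sec:nonlin} respectively.

\begin{Prop}\label{prop:lin}
Let $\widehat u$ solve \eqref{eq:ab} along a characteristic. Then, along it,
\[
 X[u](t)\leq C\exp\Big(-c\int_s^t\Lambda\Big)X[u](s),\qquad0\leq s\leq t .
\]
The same holds for $X_1[u]:=(\kappa+R)^{1/2}X[u]$.
\end{Prop}

\begin{Prop}\label{prop:nonlin}
For each $t>0$ there is a kernel $\cK(\xi',\xi'')\geq0$ such that, for
divergence-free $u$ and $v$,
\begin{equation}\label{eq:K1}
 X[u\cdot\nabla v](\xi)\leq\int\cK(\xi',\xi-\xi')\,X[u](\xi')\,
 X[v](\xi-\xi')\,d\xi',
\end{equation}
and, for all $Y_1,Y_2,Y_3\geq0$,
\begin{equation}\label{eq:K2}
 \iint\cK\,Y_1(\xi'+\xi'')Y_2(\xi')Y_3(\xi'')\,d\xi'd\xi''
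 \leq\frac C\nu\sum_{i=1}^3\|Y_i\|_{L^2}
 \prod_{j\neq i}\|\Lambda^{1/2}Y_j\|_{L^2}.
\end{equation}
\end{Prop}

Let $u_L$ be the solution of the linearized equation with datum $u_{\ini}$. Let
$\cB(u,v)$ be its solution with zero datum and forcing
$-\mathbb P(u\cdot\nabla v)$. Write $\|u\|_{\cX_1}=\|X_1[u]\|_*$.

\begin{Lem}\label{lem:bil}
We have
\begin{equation}\label{eq:bil}
 \|u_L\|_{\cX}\leq C\|u_{\ini}\|_{\cH},\qquad
 \|\cB(u,v)\|_{\cX}\leq C\nu^{-1}\|u\|_{\cX}\|v\|_{\cX},
\end{equation}
and both $\|X[u_L](t)\|_{L^2}$ and $\|X[\cB(u,v)](t)\|_{L^2}$ tend to zero as
$t\to\infty$. Moreover,
\begin{equation}\label{eq:bil1}
 \|u_L\|_{\cX_1}\leq C\|u_{\ini}\|_{H^1},\qquad
 \|\cB(u,u)\|_{\cX_1}\leq C\nu^{-1}\|u\|_{\cX}\|u\|_{\cX_1}.
\end{equation}
\end{Lem}

\begin{proof}
The assertions on $u_L$ follow from Proposition~\ref{prop:lin} and dominated
convergence, since $\int_0^\infty\Lambda\,dt=\infty$ on almost every
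characteristic.

Let $N$ be the right side of \eqref{eq:K1}. By Duhamel's formula and
Proposition~\ref{prop:lin}, $X[\cB(u,v)]\leq CY$, where $(D+c\Lambda)Y=N$ and
$Y(0)=0$. Along each characteristic,
\begin{equation}\label{eq:Y}
 \frac12Y(t)^2+c\int_0^t\Lambda Y^2=\int_0^tYN .
\end{equation}
Integrating over the characteristics and using \eqref{eq:K2},
\[
 \|Y\|_*^2\lesssim\int_0^\infty\!\!\int YN
 \lesssim\nu^{-1}\|Y\|_*\|u\|_{\cX}\|v\|_{\cX}.
\]
To divide by $\|Y\|_*$, first replace $N$ by
$\min\{N,j\}\one_{t+|\xi|\leq j}$ and then let $j\to\infty$ by monotone
convergence. This proves \eqref{eq:bil}.

By \eqref{eq:Y}, $Y$ has a limit along almost every characteristic. The limit
is zero because $\int\Lambda Y^2\,dt<\infty$, so dominated convergence gives
$\|Y(t)\|_{L^2}\to0$. For \eqref{eq:bil1}, multiply \eqref{eq:K1} by the
subadditive symbol $(\kappa+R)^{1/2}$ and repeat the argument.
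\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:bil}, for small $c_*$ the map $u\mapsto u_L+\cB(u,u)$ is a
contraction on the ball of radius $2C\varepsilon$ in $\cX$. Its fixed point
solves \eqref{eq:Fourier} and satisfies
\begin{equation}\label{eq:fixed}
 \|u\|_{\cX}\lesssim\varepsilon,\qquad
 \|u-u_L\|_{\cX}\lesssim\varepsilon^2/\nu,\qquad
 \lim_{t\to\infty}\|X[u](t)\|_{L^2}=0 .
\end{equation}
By \eqref{eq:master} and dominated convergence along characteristics,
$u\in C([0,\infty);\cH)$. Since $\Lambda\geq\nu|\xi|^2$, we also have
$\nabla u\in L^2_{\rm loc}([0,\infty);\cH)$. Analyticity follows from
\eqref{eq:master}, and uniqueness from Lemma~\ref{lem:ws}.

Put $\lambda=\sigma\kappa$; when $\ell$ is discrete, $\lambda\leq2\pi$. We have
\[
 R(\kappa+R)^{-1/2}\ee^{-c\sigma R/2}\lesssim\sigma^{-1/2}(1+\lambda)^{-1/2},
 \qquad\int\ee^{-c\sigma R}\,d\xi\lesssim\sigma^{-3}(\tau^{-1}+\lambda).
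\]
Hence \eqref{eq:master} and Cauchy--Schwarz give, for every $v\in\cX$,
\begin{equation}\label{eq:Lip}
 \|\nabla v(t)\|_{L^\infty}\lesssim\frac{\tau}{\sigma^2}
 \Big(\frac{\tau^{-1}+\lambda}{1+\lambda}\Big)^{1/2}\|X[v](t)\|_{L^2}.
\end{equation}
If $\kappa>0$, \eqref{eq:master} also gives
$\|\nabla^2v(t)\|_{L^2}\lesssim\tau\sigma^{-2}\|X[v](t)\|_{L^2}$. For
$t\geq1/2$ we have $\tau\sigma^{-2}\leq3/\nu$, and on $\Omega_3$ we have
$\lambda=0$. All the stated estimates now follow from \eqref{eq:fixed}, in fact
for $t\geq1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Here $\vartheta=\sigma t$, and $R\geq\tau$ when $k\neq0$. So part (1) follows
from \eqref{eq:master} and \eqref{eq:fixed}.

By \eqref{eq:bil1}, the Picard iterates are bounded in $\cX_1$ by
$2C\|u_{\ini}\|_{H^1}$ if $c_*$ is small. By Fatou's lemma, so is $u$. From
\eqref{eq:in} and $|k|\leq\rho\leq h$,
\[
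 |k||\widehat u|\lesssim GF[\widehat u],\qquad
 |k||\widehat u^2|\leq\frac{|k|}{|\xi|}GF[\widehat u]
 \leq\Lambda^{1/2}GF[\widehat u].
\]
Since $GF[\widehat u]\leq2\ee^{-\Phi}X_1[u]$, part (2) follows from
\eqref{eq:Phi}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Hs}]
(1) It suffices to treat $0\leq s\leq1/2$. Call the Leray solution $v$ and put
$E=\nu^{1-\gamma(s)}\|v_{\ini}\|_{H^s}\leq c\nu$. In the manner of Calder\'on
\cite{Cal}, let $u_{\ini}$ be the part of $v_{\ini}$ with
$|\xi|\leq\nu^{-1/2}$. Then
\[
 \|u_{\ini}\|_{H^{1/2}}\lesssim E,\qquad
 \|v_{\ini}-u_{\ini}\|_{L^2}\lesssim\nu^{1/4}E .
\]
Let $u$ be the strong solution with datum $u_{\ini}$, and $w=v-u$. By
\eqref{eq:master} and \eqref{eq:fixed},
\[
 \sup_{[0,1]}\|u\|_{\cH}^2+\nu\int_0^1\|\nabla u\|_{\cH}^2\lesssim E^2 .
\]
Lemma~\ref{lem:ws} therefore yields
\[
 \int_0^1\|w\|_{H^{1/2}}^2\,dt
 \lesssim\|w\|_{L^2(0,1;L^2)}\|w\|_{L^2(0,1;H^1)}
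 \lesssim\nu^{-1/2}\|w(0)\|_{L^2}^2\lesssim E^2 .
\]
So there is a time $t_0\leq1/2$ from which the energy inequality holds and at
which $\|v(t_0)\|_{H^{1/2}}\lesssim E$. By Lemma~\ref{lem:ws}, after $t_0$ the
solution $v$ coincides with the strong solution issued from $v(t_0)$. Now apply
\eqref{eq:fixed} and \eqref{eq:Lip} to that solution.

(2) We give data with $\varepsilon\lesssim\alpha\nu$ and
$\sup_{t\geq1}\|\nabla u_L\|_{L^\infty}\gtrsim\alpha$. By \eqref{eq:fixed} and
\eqref{eq:Lip}, $\sup_{t\geq1}\|\nabla(u-u_L)\|_{L^\infty}\lesssim\alpha^2$, so
it then suffices to fix a small $\alpha>0$.

For $s\geq1/2$, take $u_{\ini}=\alpha\nu(0,\partial_z\psi,-\partial_y\psi)$,
where $\psi(y,z)$ is a fixed test function with $\partial_z\psi\not\equiv0$.
Then $u_L^1(\nu^{-1})=-\alpha\ee^{\Delta_\perp}\partial_z\psi$.

For $s<1/2$, take $u_{\ini}=(\partial_z\psi,0,-\partial_x\psi)$ with
$\widehat\psi=\alpha\nu^{5/2}\chi(\nu^{1/2}\xi)$, where $\chi\geq0$ is an even
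test function equal to one near the origin. Then
$\|u_{\ini}\|_{H^r}\lesssim\alpha\nu^{5/4-r/2}$ for $0\leq r\leq1/2$. Since
$u_L^2=0$, each component of $u_L$ is only transported and diffused. At time
one and at the spatial origin,
\[
 |\partial_zu_L^1-\partial_xu_L^3|
 \simeq\int\rho^2\exp\Big(-\nu\int_0^1|\xi-tke_2|^2dt\Big)\widehat\psi\,d\xi
 \gtrsim\alpha
\]
when $\nu$ is small.
\end{proof}

\section{Low-frequency control of the zero modes}\label{sec:zero}

Here we prove Theorem~\ref{thm:L2}, using the roll-to-streak representation of
\cite[Section~3.3]{CYY}. Write $U=u_0^\perp$ and $\theta=u_0^1$. In this
section $\nabla$ and $\mathbb P$ act on $\R^2$, and $\Pi$ is the Fourier cutoff
to $|(\eta,\ell)|\leq1$. Averaging \eqref{eq:pert} in $x$ gives
\begin{equation}\label{eq:zero}
 (\partial_t-\nu\Delta_\perp)U=-\mathbb P\nabla\cdot(U\otimes U+\mathsf T),
 \qquad
 (\partial_t-\nu\Delta_\perp)\theta=-u_0^2-\nabla\cdot(U\theta+\mathsf T^1),
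\end{equation}
where $\mathsf T=(u_{\neq}^\perp\otimes u_{\neq}^\perp)_0$ and
$\mathsf T^1=(u_{\neq}^\perp u_{\neq}^1)_0$.

\begin{proof}[Proof of Theorem~\ref{thm:L2}]
\emph{Step 1: bounds already known.}
By Theorem~\ref{thm:decay}(1), $\|u_{\neq}(t)\|_{L^2}\lesssim\varepsilon/\nu$
and
\[
 \|(\mathsf T,\mathsf T^1)\|_{L^1_tL^1}
 \lesssim\int_0^\infty\|u_{\neq}\|_{L^2}^2\,dt
 \lesssim\nu^{-2/3}\varepsilon^2\leq\varepsilon .
\]
On $k=0$ we have $\Lambda\geq\nu|\xi|^2+\nu|\xi|/\sigma$, and therefore
$\int_{\R^2}\Lambda^{-1}\ee^{-c\sigma|\xi|}\,d\eta\,d\ell\lesssim\nu^{-1}$. Thus
\eqref{eq:master} and \eqref{eq:fixed} imply
\[
 \|U\|_{L^2_tL^\infty}+\|(1-\Pi)U\|_{L^2_tL^2}\lesssim\nu^{-1/2}\varepsilon,
 \qquad\|(1-\Pi)\theta(t)\|_{L^2}\lesssim\varepsilon/\nu .
\]

\emph{Step 2: the roll.}
We use $\|\ee^{\nu t\Delta_\perp}f\|_{L^2_tL^2}\lesssim
\nu^{-1/2}\|f\|_{\dot H^{-1}}$ and $\|\Pi f\|_{L^2}\lesssim\|f\|_{L^1}$. On any
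finite time interval, Duhamel's formula gives
\[
 \|\Pi U\|_{L^2_tL^2}\lesssim\nu^{-1/2}\big(M
 +\|U\|_{L^2_tL^\infty}\|U\|_{L^2_tL^2}+\|\mathsf T\|_{L^1_tL^1}\big).
\]
The middle term is at most $C(\varepsilon/\nu)\|U\|_{L^2_tL^2}$ and can be
absorbed. Hence
\[
 \|U\otimes U\|_{L^1_tL^1}\lesssim\|U\|_{L^2_tL^2}^2
 \lesssim\nu^{-1}M^2+\varepsilon .
\]

\emph{Step 3: the streak.}
Inserting the Duhamel formula for $U$ into that for $\theta$,
\begin{align*}
 \theta(t)+t\ee^{\nu t\Delta_\perp}u^2_{0,\ini}
 ={}&\ee^{\nu t\Delta_\perp}\theta(0)
 +\int_0^t(t-s)\ee^{\nu(t-s)\Delta_\perp}
 \big[\mathbb P\nabla\cdot(U\otimes U+\mathsf T)\big]_y\,ds\\
 &-\int_0^t\ee^{\nu(t-s)\Delta_\perp}\nabla\cdot(U\theta+\mathsf T^1)\,ds .
\end{align*}
By Plancherel,
\[
 \|t\ee^{\nu t\Delta_\perp}\mathbb P\nabla\cdot f\|_{L^2}
 \lesssim\nu^{-1}\|f\|_{L^1},\qquad
 \Big\|\int_0^t\ee^{\nu(t-s)\Delta_\perp}\nabla\cdot f\,ds\Big\|_{L^2}
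 \lesssim\nu^{-1/2}\|f\|_{L^2_tL^2}.
\]
Apply $\Pi$ to the identity and use the second bound with $f=U\theta$. The
remaining parts of $u$ are controlled by Step 1 and $\|U\|_{L^2}\lesssim
\varepsilon$, and $\|(1-\Pi)t\ee^{\nu t\Delta_\perp}u^2_{0,\ini}\|_{L^2}
\lesssim\varepsilon/\nu$. For small $c_*$ we obtain
\[
 \|u(t)+t\ee^{\nu t\Delta_\perp}u^2_{0,\ini}e_1\|_{L^2}
 \leq\frac C\nu\Big(\varepsilon+\frac{M^2}{\nu}\Big)
 +\frac12\sup_{s\leq t}\|u(s)\|_{L^2}.
\]
Together with \eqref{eq:heatchar}, this proves \eqref{eq:L2}. Finally,
\[
 M^2\lesssim\sum_j2^{-2j}
 \min\big\{\varepsilon,\,2^{2j}\|u^\perp_{0,\ini}\|_{\Bes}\big\}^2
 \lesssim\varepsilon\|u^\perp_{0,\ini}\|_{\Bes},
\]
so \eqref{eq:H2} follows from \eqref{eq:L2} and the bound on
$\|\nabla^2u\|_{L^2}$ in Theorem~\ref{thm:main}.
\end{proof}

\section{Nonlinear interaction estimates}\label{sec:nonlin}

We prove Proposition~\ref{prop:nonlin}. Fix $t>0$ and take $\sigma\xi$ as the
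new frequency variable. Throughout this section we may then put $\sigma=1$ in
$h$ and $W$, while the lattice spacing $\kappa$ becomes $\lambda=\sigma\kappa$.
Recall that $\lambda\leq2\pi$ if $\ell$ is discrete. The symbols $P,\Gamma,F$
are invariant, and $\bar t\Lambda$ becomes
\[
 \delta=|\xi|^2+R+\frac{\bar t|k|\rho}{|\xi|^2}.
\]
The term $R$ is absent if $t>T_*$ and $\rho=0$; in that case $\lambda=2\pi$.
The kernel, the two measures and the three $L^2$ norms contribute the factor
$\sigma^{-1/2}\sigma^{-6}\sigma^{9/2}=\sigma^{-2}$, and
$\bar t\sigma^{-2}=\nu^{-1}$. It therefore suffices to prove \eqref{eq:K2} with
$\Lambda$ replaced by $\delta$ and $C/\nu$ replaced by $C$.

\subsection{Symbol estimates}

Let $\xi=\xi'+\xi''$. One or two primes on a symbol indicate its value at
$\xi'$ or $\xi''$. Set
\begin{gather*}
 R_+=\max\{R',R''\},\qquad R_-=\min\{R',R''\},\qquad m=1+R_-,\\
 \Theta=(\delta\delta')^{1/2}+(\delta\delta'')^{1/2}+(\delta'\delta'')^{1/2}.
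\end{gather*}
The singular factors are $B=\rho^{1/2}/|\xi|$ and
\[
 S=1+\frac{\min\{\tau|k|,1\}}{\rho}\quad(k\neq0),\qquad
 S=1+(|\ell|+\lambda)^{-1/8}\one_{|\ell|\leq1}\quad(k=0).
\]
We write $\Sigma=S+S'+S''$.

\begin{Lem}\label{lem:symb}
The following bounds hold.
\begin{enumerate}
\item[(a)] $\frac hGP\Gamma\lesssim S$ and $P|\ell|\leq P\Gamma|\ell|\leq2R$.
\item[(b)] $\frac hGP'\lesssim mS'$ and $\frac hGP''\lesssim mS''$.
\item[(c)] $\frac{\rho G}{|\xi|h}\lesssim BR^{1/2}(1+\delta)^{1/2}$.
\item[(d)] Unless $\rho=\rho'=\rho''=0$,
$R_++(\delta'R_+)^{1/2}+(\delta')^{1/2}|\eta''|\lesssim\Theta$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) If $k\neq0$, then $hP=G+\tau|k|\min\{|\eta|,1\}/\rho$ and
$\tau|k|\min\{|\eta|,1\}\leq G\min\{\tau|k|,1\}$. Also
$P|\ell|\leq|\ell|+\tau|k|$. If $k=0$, then $P=1$, $G=h$,
$\Gamma^8\leq1+(|\ell|+\lambda)^{-1}$ and $\Gamma|\ell|\leq h$.

(b) By symmetry we treat $P''$. If $\tau|k''|\leq2m$, then $P''\leq2mS''$, and
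$h\leq G$ suffices. Otherwise $R''>2m$, so $m=1+R'$ and $S''=1+1/\rho''$. Then
$G\geq\tau|k''|-R'\geq\tau|k''|/2$ and $h\leq\rho''+\rho'+1\leq\rho''+m$. Hence
$\frac hGP''\leq1+2(\rho''+m)/\rho''\leq3mS''$.

(c) The left side equals $BG^{1/2}(\rho G/h^2)^{1/2}$, and
$\rho G/h^2\leq2+\bar t|k|\rho/h^2$. If $|\eta|\leq1$, then $h\geq|\xi|$. If
$|\eta|>1$, then $\rho/h^2\leq1$, and $\bar t|k|\leq\delta$. In both cases
$\rho G/h^2\leq2+\delta$.

(d) We claim that the sum of any two of $\delta,\delta',\delta''$ is
$\gtrsim R_+$. Since $R$ is a norm, the sum of any two of $R,R',R''$ is at
least $R_+$. This proves the claim when the term $R$ is present in both
symbols. Suppose it is absent from one of them, say from $\delta$. Then
$\rho=0$ and $R=|\xi|\leq1+\delta$. The other two frequencies have
$\rho'=\rho''\geq2\pi$, so $\delta'\geq R'\geq1$ and $\delta''\geq R''\geq1$,
and the claim follows again.

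Consequently the two largest of $\delta,\delta',\delta''$ are $\gtrsim R_+$,
and so is $\max\{\delta,\delta''\}$. Finally, $|\eta''|^2\leq\delta''$.
\end{proof}

\subsection{The interaction kernel}

By \eqref{eq:in} and \eqref{eq:out}, with $F'=F[\widehat u](\xi')$ and
$F''=F[\widehat v](\xi'')$,
\begin{align*}
 F_\xi[\widehat v(\xi'')]&\lesssim AF'',&
 A&=\frac hG\Big(\frac{P\Gamma}{\Gamma''}+P''\Big),\\
 |\widehat u(\xi')\cdot\xi''|&\lesssim VF',&
 V&=\frac{R''}{\Gamma'}+\frac{\rho'G'}{|\xi'|h'}|\eta''|+P'|\ell''| .
\end{align*}
Here $F_\xi$ is the seminorm $F$ at the output frequency $\xi$. If
$\rho=\rho'=\rho''=0$, then $\xi''$ is parallel to $\xi'$, so
$\widehat u(\xi')\cdot\xi''=0$; we set $\cK=0$ there. Elsewhere we set
\[
 \cK=C\frac{W}{W'W''}AV ,
\]
and then \eqref{eq:K1} holds.

\begin{Lem}\label{lem:kernel}
We have $\cK\lesssim\Theta\,(\cK_1+\cK_2+\cK_3+\cK_4)$, where
\[
 \cK_1=\frac{m^{-3}\Sigma B'}{(1+\lambda)^{1/2}},\quad
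 \cK_2=\frac{m^{-3}\Sigma}{\Gamma'(\lambda+R')^{1/2}},\quad
 \cK_3=\frac{m^{-3}\Sigma}{\Gamma''(\lambda+R'')^{1/2}},\quad
 \cK_4=\frac{m^{-3}S'}{(\lambda+R')^{1/2}} .
\]
\end{Lem}

\begin{proof}
The subadditivity of $R$, $G$ and $\Phi$ gives
\begin{equation}\label{eq:Wratio}
 \frac{W}{W'W''}\lesssim m^{-5}(\lambda+R_-)^{-1/2}.
\end{equation}
By Lemma~\ref{lem:symb}(a),(b), $A\lesssim m\Sigma$. For the last term of $V$
we avoid a product of two singular factors by using
$|\ell''|\leq|\ell'|+|\ell|$:
\begin{align*}
 AP'|\ell''|
 &\leq\frac hGP'\cdot P''|\ell''|
 +\frac1{\Gamma''}\Big(\frac hGP\Gamma\cdot P'|\ell'|
 +\frac hGP'\cdot P\Gamma|\ell|\Big)\\
 &\lesssim mS'R''+\frac{SR'+mS'(R'+R'')}{\Gamma''}
 \lesssim mS'R''+m\Sigma\frac{R'}{\Gamma''}.
\end{align*}
With Lemma~\ref{lem:symb}(c), this yields
\begin{equation}\label{eq:AV}
 AV\lesssim m\Sigma B'(R')^{1/2}(1+\delta')^{1/2}|\eta''|
 +m\Sigma\frac{R''}{\Gamma'}+m\Sigma\frac{R'}{\Gamma''}+mS'R'' .
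\end{equation}
Since $r\mapsto r(\lambda+r)^{-1/2}$ is increasing,
\[
 \frac{R''}{(\lambda+R_-)^{1/2}}\leq\frac{R_+}{(\lambda+R')^{1/2}},\qquad
 \frac{R'}{(\lambda+R_-)^{1/2}}\leq\frac{R_+}{(\lambda+R'')^{1/2}} .
\]
As $R_+\lesssim\Theta$, the last three terms of \eqref{eq:AV} contribute
$\Theta(\cK_2+\cK_3+\cK_4)$.

For the first term, note that $R_-/(\lambda+R_-)\leq m/(1+\lambda)$. It is
therefore enough to prove
\begin{equation}\label{eq:u2}
 (R'/R_-)^{1/2}(1+\delta')^{1/2}|\eta''|\lesssim m^{1/2}\Theta .
\end{equation}
If $R'\leq R''$, the left side is at most $R_++(\delta')^{1/2}|\eta''|$. If
$R''\leq R'$, it is at most
$(R'R'')^{1/2}(1+\delta')^{1/2}\leq R_++m^{1/2}(\delta'R_+)^{1/2}$. In both
cases \eqref{eq:u2} follows from Lemma~\ref{lem:symb}(d).
\end{proof}

\subsection{Integration of the singular factors}

\begin{Lem}\label{lem:int}
For $j=1,\dots,4$, uniformly in $\tau\geq1$ and $\lambda$,
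\[
 \iint\cK_j\,Y_1(\xi'+\xi'')Y_2(\xi')Y_3(\xi'')\,d\xi'd\xi''
 \lesssim\|Y_1\|_{L^2}\|Y_2\|_{L^2}\|Y_3\|_{L^2}.
\]
\end{Lem}

\begin{proof}
\emph{Step 1: admissible kernels.}
Put $n=\tau^{-1}+\lambda$. We say that nonnegative functions $f_1(k)$,
$f_2(k,\eta,\ell)$ and $f_3(k,\ell)$ are of type $k$, type $\eta$ and type
$\ell$, respectively, if
\[
 \int f_1^2\,dk\lesssim n,\qquad
 \sup_{k,\ell}\int f_2^2\,d\eta\lesssim1,\qquad
 \sup_k\int f_3^2\,d\ell\lesssim1+\frac1n .
\]
Call a kernel \emph{admissible} if it is bounded by a fixed finite sum of
products $f_1f_2f_3$ of such functions, each factor being evaluated at any one
of $\xi,\xi',\xi''$.

In one variable, Young's inequality and Cauchy--Schwarz give
\[
 \iint f(r_\bullet)\,y_1(r'+r'')y_2(r')y_3(r'')\,dr'dr''
 \leq\|f\|_{L^2}\|y_1\|_{L^2}\|y_2\|_{L^2}\|y_3\|_{L^2}
\]
for each choice $r_\bullet\in\{r',r'',r'+r''\}$. Apply this in $\eta$, then in
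$\ell$, then in $k$. It follows that the trilinear form of an admissible kernel
has norm $\lesssim(1+n)^{1/2}\lesssim(1+\lambda)^{1/2}$.

Next,
\[
 m^{-3}\leq\sum_{\xi_\bullet\in\{\xi',\xi''\}}
 (1+\tau|k_\bullet|)^{-1}(1+|\eta_\bullet|)^{-1}(1+|\ell_\bullet|)^{-1}.
\]
The three factors have the three types and are at most one. So the product of
$m^{-3}$ with at most one factor of each type is admissible.

The symbol $B$ is of type $\eta$, since $\int B^2\,d\eta\leq\pi$. The symbol
$S-1$ is of type $\ell$. Indeed, if $k\neq0$, then $|k|\geq\lambda$ and
$\int\rho^{-2}d\ell\lesssim|k|^{-1}$, also when $\ell$ is discrete. Hence
\begin{equation}\label{eq:S}
 \int(S-1)^2\,d\ell+\sup_\ell(S-1)\lesssim\min\{\tau,|k|^{-1}\}
 \lesssim\frac1n\qquad(k\neq0).
\end{equation}
If $k=0$, then $\int_{|\ell|\leq1}(|\ell|+\lambda)^{-1/2}d\ell\lesssim1$, so
both $S-1$ and $(S-1)^2$ are of type $\ell$ there.

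Thus $m^{-3}\Sigma$ is admissible, and remains so after multiplication by a
factor of type $k$, a factor of type $\eta$, or both. This settles $\cK_1$. It
also settles $\cK_2$ and $\cK_4$ in the region $\lambda+R'\geq1$, where
$(\lambda+R')^{-1/2}\lesssim(1+\lambda)^{-1/2}$.

The kernel $\cK_3$ is symmetric to $\cK_2$. It remains to treat $\cK_2$ and
$\cK_4$ in the region $\lambda+R'<1$. There $\lambda<1$ and $n\leq2$, so it is
enough to show that they are admissible.

\emph{Step 2: the region $\lambda+R'<1$, $k'\neq0$.}
Here
\[
 (\lambda+R')^{-1/2}\leq(\tau|k'|)^{-1/4}\one_{0<\tau|k'|\leq1}\cdot
 |\eta'|^{-1/4}\one_{|\eta'|\leq1},
\]
which is a product of factors of types $k$ and $\eta$.

\emph{Step 3: the region $\lambda+R'<1$, $k'=0$.}
Put $L=|\ell'|+\lambda<1$. Then $\lambda+R'\simeq\lambda+h'=|\eta'|+L$, and
$f_2=|\eta'|^{-3/8}\one_{|\eta'|\leq1}$ is of type $\eta$. We have
\[
 S'(\lambda+R')^{-1/2}\lesssim L^{-1/4}f_2=(S'-1)^2f_2,
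\]
so $\cK_4$ is admissible. For $\cK_2$ we use the angular gain:
\[
 \frac1{\Gamma'(\lambda+R')^{1/2}}
 \lesssim\frac{L^{1/8}}{(|\eta'|+L)^{5/8}}+(\tau L)^{-1/8}f_2 .
\]
The first term is of type $\eta$, by scaling. The second is at most $(1+q)f_2$,
where $q=(\tau L)^{-1/8}\one_{\tau L<1}$ satisfies
\[
 \int q^2\,d\ell'\leq\int q^4\,d\ell'\lesssim\tau^{-1}\leq n .
\]
It remains to bound $qS_\bullet$ by a sum of factors of type $\ell$, for each
$S_\bullet\in\{S,S',S''\}$. Where $k_\bullet\neq0$, \eqref{eq:S} gives
$qS_\bullet\lesssim q/n$, and $\int(q/n)^2\,d\ell'\lesssim1/n$. Where
$k_\bullet=0$, we use $qS_\bullet\leq q+q^2+(S_\bullet-1)^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonlin}]
Each of the three terms of $\Theta$ places a factor $\delta^{1/2}$ on two of
the functions $Y_i$. So Lemmas~\ref{lem:kernel} and~\ref{lem:int} give the
rescaled form of \eqref{eq:K2}.
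\end{proof}

\appendix

\section{Linear estimates}\label{app:lin}

\begin{proof}[Proof of Proposition~\ref{prop:lin}]
We use the original frequency variables, and all symbols are evaluated along
one characteristic. Put $J=\int_s^t\Lambda$. Two elementary bounds will be used:
\begin{equation}\label{eq:J}
 \sigma(t)|k|(t-s)\leq2J,\qquad
 \frac{t-s}{\tau(t)}\leq1+J\quad\text{if }\rho\neq0 .
\end{equation}
The first holds because $\sigma$ is concave and $\Lambda\geq\sigma|k|$. The
second is trivial for $t\leq T_*$. For $t>T_*$ it follows from
$\tau\geq\nu^{-1}$ and $\Lambda\geq\nu\rho^2\geq\nu$.

By \eqref{eq:hG}, $\sigma+G^{-1}\simeq\sigma+R^{-1}$. Hence, with
$\phi=\sqrt{1+Q}\simeq1+\sigma R$,
\begin{equation}\label{eq:XZ}
 X[u]\simeq\frac{(\kappa+R)^{1/2}}{R}\,\phi^6\ee^\Phi Z,\qquad
 Z=h|a|+\frac{G\Gamma}{\tau}|b| .
\end{equation}

\emph{Step 1: the amplitudes.} We claim that
\begin{equation}\label{eq:Z}
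 Z(t)\lesssim(1+J)^3\exp\Big(-\nu\int_s^t|\xi|^2\Big)Z(s).
\end{equation}
The viscous factor is common to $a$ and $b$, so we may drop $\nu|\xi|^2$ from
\eqref{eq:ab}. Then $|\xi|a$ is constant. We have
\[
 \frac{|\xi|}{h}\simeq1+\frac{|\eta|}{\rho+\sigma^{-1}},\qquad
 |\eta(s)|\leq|\eta(t')|+|k|(t'-s),
\]
and $\sigma$ is nondecreasing. By \eqref{eq:J}, it follows that
\begin{equation}\label{eq:a}
 (h|a|)(t')\lesssim(1+J)(h|a|)(s),\qquad s\leq t'\leq t .
\end{equation}

Let $k\neq0$ and $g=G/\tau=|k|+h/\tau$. Since $h(t)\leq h(t')+|k|(t-t')$,
\eqref{eq:J} gives
\[
 g(t)\leq(2+J)\Big(|k|+\frac{h(t')}{\tau(t)}\Big),\qquad s\leq t'\leq t .
\]
In particular $g(t)\leq(2+J)g(s)$. By \eqref{eq:ab},
\[
 g(t)|b(t)-b(s)|\leq(2+J)\sup_{[s,t]}(h|a|)
 \int_s^t\Big(\frac{|k|\rho}{|\xi|h}+\frac1{\tau(t)}\Big)dt' .
\]
Since $h^{-1}\leq|\xi|^{-1}+\sigma$, the first term of the integrand is at most
$\Lambda$. So the integral is at most $1+2J$, and \eqref{eq:Z} follows from
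\eqref{eq:a}.

Let $k=0$. Then $\xi$ and $a$ are constant, $G=h$, and both $h$ and
$h\Gamma/\tau$ are nonincreasing. If $\ell=0$, then $b$ is constant. Otherwise
$\Gamma|\ell|\leq h\leq2|\xi|$ and \eqref{eq:J} give
\[
 \frac{h\Gamma}{\tau}(t)\,|b(t)-b(s)|\leq2(1+J)(h|a|)(s).
\]
This completes the proof of \eqref{eq:Z}.

\emph{Step 2: the exponent.}
Recall that $Q=\nu\bar t\,(|\xi|^2+\bar tk\eta+\frac7{24}\bar t^2k^2)$. Therefore
\[
 DQ=\nu\Big(|\xi|^2-\frac18t^2k^2\Big)\quad(t<T_*),\qquad
 DQ=-2k\eta-\frac{k^2}{\nu}\quad(t>T_*).
\]
In both cases $DQ\leq\nu(\frac87|\xi|^2-\frac18\bar t^2k^2)$. As
$D\phi=DQ/(2\phi)$ and $\phi\geq1$, we get
\begin{equation}\label{eq:Dphi}
 \nu|\xi|^2-D\phi\geq\frac37\nu|\xi|^2+\frac{\nu\bar t^2k^2}{16\phi}
 \gtrsim\nu|\xi|^2+\frac{\nu R^2}{1+\sigma R}.
\end{equation}
The last term dominates $\nu R/(2\sigma)$ when $\sigma R\geq1$, which is always
the case if $t>T_*$ and $\rho\neq0$. Hence there is an absolute $c_0>0$ such
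that
\[
 \nu|\xi|^2-D\phi\geq2c_0(\Lambda-\Lambda_1),\qquad
 \Lambda_1=\frac{|k|\rho}{|\xi|^2}
 +\frac{\nu R}{\sigma}\one_{\{\sigma R<1,\ t\leq T_*\}} .
\]
This is the constant $c_0$ in the definition of $\Phi$.

The first term of $\Lambda_1$ has time integral at most $\pi$. On $[0,T_*]$ we
have $DR=|k|+D|\xi|\geq0$, so the second term is supported in a time interval
$[0,t_1]$ with $(\sigma R)(t_1)\leq1$. Its integral is at most
$R(t_1)\int_0^{t_1}\nu\sigma^{-1}dt=2(\sigma R)(t_1)\leq2$. Finally,
$D\Phi-D\phi=c_0|k|\one_{t>T_*}\leq c_0\Lambda$. We conclude that
\begin{equation}\label{eq:exp}
 \Phi(t)-\Phi(s)-\nu\int_s^t|\xi|^2\leq C-c_0J .
\end{equation}

\emph{Step 3: the polynomial factors.}
By \eqref{eq:Dphi}, $D\phi\leq\Lambda$, so $\phi(t)\leq(1+J)\phi(s)$. By
\eqref{eq:J},
\[
 R(s)\leq R(t)+|k|(t-s)\leq(2+J)R(t).
\]
For $\alpha\in\{\frac12,1\}$, the function $(\kappa+r)^\alpha/r$ is
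nonincreasing, and its product with $r$ is increasing. So
$(\kappa+R)^\alpha/R$ grows by a factor of at most $2+J$ between times $s$ and
$t$. Combining this with \eqref{eq:XZ}, \eqref{eq:Z} and \eqref{eq:exp},
\[
 X[u](t)\lesssim(1+J)^{10}\ee^{-c_0J}X[u](s)\lesssim\ee^{-c_0J/2}X[u](s).
\]
The case $\alpha=1$ gives the same bound for $X_1[u]$.
\end{proof}

\section{Uniqueness and weak--strong stability}\label{app:uniq}

The following is Serrin's argument \cite{Ser}, carried out along
characteristics.

\begin{Lem}\label{lem:ws}
Let $u$ be a strong solution. Let $v$ be either a strong solution with the same
datum or, on $\Omega_1$ or $\Omega_2$, a Leray solution with any datum. Then
$w=v-u$ satisfies
\[
 \|w(t)\|_{L^2}^2+\nu\int_0^t\|\nabla w\|_{L^2}^2
 \leq\|w(0)\|_{L^2}^2\exp\Big(Ct+\frac C\nu\int_0^t\|\nabla u\|_{\cH}^2\Big).
\]
\end{Lem}

\begin{proof}
We first show that
\begin{equation}\label{eq:rel}
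 \frac12\|w(t)\|_{L^2}^2+\nu\int_0^t\|\nabla w\|_{L^2}^2
 \leq\frac12\|w(0)\|_{L^2}^2
 -\int_0^t\!\!\int_\Omega\big(w^1w^2+(w\cdot\nabla u)\cdot w\big).
\end{equation}
All time norms below are local. A strong solution lies in
$L^\infty_tL^3\cap L^4_tL^6$, so $u\otimes u\in L^2_tL^2$.

If $v$ is strong, then $w$ solves the linearized equation with zero datum, and
the forcing is the projected divergence of an $L^2_tL^2$ tensor. Integrating
$D|\widehat w|^2$ along characteristics gives
$w\in L^\infty_tL^2\cap L^2_tH^1$ and equality in \eqref{eq:rel}.

If $v$ is a Leray solution, integrate $D|\widehat u|^2$ and
$D\operatorname{Re}(\widehat u\cdot\overline{\widehat v})$ in the same way. All
terms are absolutely integrable, because $u\otimes u,\nabla v\in L^2_tL^2$,
$v\cdot\nabla v\in L^1_tH^{-1/2}$ and $u\in L^\infty_tH^{1/2}$. Combining the
two identities with the energy inequality for $v$ gives \eqref{eq:rel}.

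Finally,
\[
 \Big|\int_\Omega(w\cdot\nabla u)\cdot w\Big|
 \leq\|\nabla u\|_{L^3}\|w\|_{L^2}\|w\|_{L^6}
 \leq\frac\nu2\|w\|_{H^1}^2+\frac C\nu\|\nabla u\|_{\cH}^2\|w\|_{L^2}^2,
\]
and Gronwall's inequality completes the proof.
\end{proof}

\end{document}
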